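\documentclass[a4paper,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\spnewtheorem*{con}{Conjecture}{\bfseries}{\itshape}
\newcommand{\rr}{\varrho}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\Gamma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\VCSP}{VCSP}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\wRelClo}{wRelClo}

\begin{document}

\title{$k$-Submodular Valued Constraint Satisfaction in Almost-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The paper gives a deterministic algorithm which exactly minimizes a sum of $m$
$k$-submodular cost functions of bounded arity in time $m^{1+o(1)}$. The costs
are polynomially bounded integers or $\infty$. With oracle access to the
individual cost functions the bound does not depend on $k$.

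For $k\ge3$ this tractable case of the Valued Constraint Satisfaction Problem
has so far been solved by general linear programming
[Kolmogorov et al., SICOMP 2015]. Flow algorithms were known for the subclass of
basic functions [Iwata et al., SICOMP 2016], whose network representation does
not extend even to all binary $k$-submodular functions [Iwamasa 2018].

We derive the same running time for finite-valued strongly tree-submodular
languages. We also show that every language which contains the unary
$k$-submodular functions and the binary $k$-submodular relations is either
solvable in almost-linear time or NP-hard.
\end{abstract}

\section{Introduction}

In the Valued Constraint Satisfaction Problem (VCSP) one minimizes a sum of cost
functions, each depending on a few variables over a finite domain. The cost
functions come from a fixed language, and the main question is how the language
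determines the complexity of the problem.

Kozik and Ochremiak~\cite{KO} gave an algebraic condition which implies
NP-hardness, and conjectured that all remaining languages are tractable.
Kolmogorov, Krokhin and Rol\'inek~\cite{KKR} reduced their conjecture to the CSP
dichotomy, which was then proved by Bulatov~\cite{Bul} and Zhuk~\cite{Zhuk}. The
finite-valued case had been settled earlier by Thapper and
\v Zivn\'y~\cite{TZ}. In these results the optimization is done by solving a
linear program. They do not tell us whether a tractable VCSP needs the power of
linear programming, or is as easy as a minimum cut, which can now be computed in
almost-linear time~\cite{CKLPPS,BCK}.

For submodular functions on a two-element domain the answer is known: Axiotis et
al.~\cite{AKMSV} reduced the problem to polylogarithmically many maximum flows.
A standard example beyond this case is the class of \emph{$k$-submodular}
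functions of Huber and Kolmogorov~\cite{HK}. These functions appear as
half-integral relaxations of NP-hard problems~\cite{IWY,IYY}, in computer
vision~\cite{GK}, and as the local subproblems of convex optimization on
trees~\cite{Kol,Hir}. Their tractability for $k\ge3$ was proved by linear
programming~\cite{KTZ}. Iwata, Wahlstr\"om and Yoshida~\cite{IWY} represented
the so-called basic $k$-submodular functions by cuts in networks, and asked
whether their representation covers all binary ones. Iwamasa~\cite{Iwa} showed
that for $k\ge3$ it does not, even if arbitrary submodular functions are allowed
in place of cuts. We are not aware of any published bound for the whole class
that is below quadratic in the number of constraints.

We show that the whole class, hard constraints included, is solvable in
almost-linear time. The algorithm guesses a label for every variable and solves
a flow problem determined by the guesses. The flow gives a lower bound on the
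optimum even when the guesses are wrong, and a wrong guess can be corrected with
almost no loss in this bound. The main difficulty is that one correction may
have to wait for another, possibly around a cycle. We resolve it by adding
logarithmic penalties to the potential function of an interior point method.
The penalties make the potential non-convex, and they guarantee that at a
stationary point no such cycle remains.

Three ingredients come from earlier work. The signed linear lower bounds are
those of the min-max theorem of Huber and Kolmogorov~\cite{HK}. Descent along
minimum-ratio cycles is due to Chen et al.~\cite{CKLPPS}, and we use the dynamic
data structure of~\cite{CKLMP}. The estimate of a submodular function of bounded
arity by its pairwise exchange capacities is used in~\cite{AKMSV}.

Section~2 contains the definitions, the main theorem and the data structure.
Section~3 introduces the lower bounds and the local operations on them. In
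Section~4 we describe the algorithm and bound its running time, and in Section~5
we show how to extract an optimal assignment. Section~6 derives the results on
trees and the dichotomy. It ends with the conjecture that all tractable
finite-valued languages are solvable in almost-linear time, which we do not
prove.

\section{Preliminaries}

\subsection{The Valued Constraint Satisfaction Problem}

A \emph{cost function} on a finite set $D$ is a map
$\rr\colon D^r\to\mathbb Q\cup\{\infty\}$, and a \emph{language} is a set of
cost functions. A tuple of finite cost is \emph{feasible}. Relations are
identified with $\{0,\infty\}$-valued cost functions. An \emph{instance} has a
set $V$ of variables and $m$ constraints. A constraint $c$ applies a cost
function $\rr_c$ to a tuple of variables. For $x\in D^V$ we write $\rr_c(x)$ for
the cost of $c$ under $x$, and put
\[
F(x)=\sum_c\rr_c(x),\qquad \Opt=\min_x F(x).
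\]
The problem $\VCSP(\G)$ asks for an optimal assignment when all $\rr_c$ belong
to $\G$.

From now on $D=\{0,1,\dots,k\}$ with $k\ge2$. The nonzero elements of $D$ are
called \emph{labels}. Define two commutative idempotent operations by
\[
a\sqcap0=0,\qquad a\sqcup0=a,\qquad a\sqcap b=a\sqcup b=0
\]
for distinct labels $a,b$. They act on tuples coordinate-wise.

\begin{definition}
A cost function $\rr$ is \emph{$k$-submodular} if, for all tuples $x,y$,
\[
\rr(x)+\rr(y)\ge\rr(x\sqcap y)+\rr(x\sqcup y).
\]
\end{definition}

We write $x\le y$ if $x_v\in\{0,y_v\}$ for all $v$. The \emph{support} of a
tuple is the set of its nonzero coordinates, and $x-G$ is the tuple $x$ with the
coordinates in $G$ replaced by $0$. For a label $a$ and $x\in D$ let $\ip ax$ be
$1$ if $x=a$, $0$ if $x=0$, and $-1$ otherwise. For distinct labels $a,b$ we have
\begin{equation}\label{eq:third}
\ip ax+\ip bx=\begin{cases}0&\text{if }x\in\{0,a,b\},\\-2&\text{otherwise.}\end{cases}
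\end{equation}

\begin{example}\label{ex:vc}
Restrict the variables to $\{0,a,b\}$. The cost function $\ip ax$ and the
relation $\ip ax+\ip ay\ge0$ are then $k$-submodular. Reading $b,0,a$ as
$0,\frac12,1$, we obtain the half-integral relaxation of \textsc{Vertex Cover}.
\end{example}

The algorithm accesses the cost functions through \emph{queries}. A query names
a constraint and gives, for each of its coordinates, either one element of $D$
or a set $D\setminus\{0,a\}$. The answer is a cheapest tuple of this form
together with its cost. For a fixed domain and bounded arity a query takes
constant time.

\begin{theorem}\label{thm:main}
Fix $r$. There is a deterministic algorithm which, given an instance with $m$
$k$-submodular constraints of arity at most $r$, whose finite costs are integers
of absolute value $m^{O(1)}$, finds an optimal assignment using $m^{1+o(1)}$
time and queries. The bound does not depend on $k$.
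\end{theorem}

In particular, $\VCSP(\G)$ is solvable in time $m^{1+o(1)}$ for every finite
$k$-submodular language $\G$, also with polynomially bounded integer weights on
the constraints. Sections 3--5 contain the proof. Constants hidden in $O(\cdot)$
depend only on $r$ and on the exponent in the bound on the costs, and $m$ is
assumed to be large.

We make two simplifications. First, we assume that \emph{every variable occurs
in exactly two constraints, once in each}. To achieve this, replace the $d$
occurrences of a variable by copies $v_1,\dots,v_d$. Add variables
$w_0,\dots,w_d$, the $k$-submodular relations $w_{i-1}=v_i=w_i$, and zero unary
constraints on $w_0$ and $w_d$. We denote by $S_c$ the set of variables of $c$,
and call a pair $(c,v)$ with $v\in S_c$ an \emph{incidence}.

Second, we assume that $\Opt<\infty$. If the algorithm fails to run within the
bounds proved below, we stop it. In that case $\Opt=\infty$ and every assignment
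is optimal.

\subsection{Minimum-ratio cycles}

Consider a directed multigraph in which every arc $e$ has a \emph{gradient}
$\gamma_e$ and a \emph{length} $\ell_e>0$. A \emph{circulation} is a real vector
$\Delta$ on the arcs, with entries of either sign, which satisfies flow
conservation at every vertex. Its length is
$\ell(\Delta)=\sum_e\ell_e|\Delta_e|$.

\begin{theorem}[Chen et al.~\cite{CKLMP}]\label{thm:ds}
For every constant $q>0$ there are $\kappa=m^{-o(1)}$, $\kappa\le1$, and a
deterministic data structure with the following properties. It is given
$\eps=m^{-o(1)}$ and a graph with $O(m)$ arcs, in which
$|\gamma_e|,\ell_e,1/\ell_e\le m^{O(1)}$ at all times. After $m^{1+o(1)}$
preprocessing it supports two operations, in amortized time $m^{o(1)}$ each.
\begin{itemize}
\item \emph{Update.} Change the gradient and the length of an arc, and return
the flow sent through this arc since its previous update.
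\item \emph{Step.} Either certify that
$\gamma\cdot\Delta\ge-\frac q2\ell(\Delta)$ for all circulations $\Delta$, or
implicitly send a circulation $\Delta$ with $\gamma\cdot\Delta=-\kappa\eps$ and
$\ell(\Delta)\le\eps$. In the second case report a set of arcs, of amortized
size $m^{o(1)}$, containing every arc $e$ whose flow since its previous update
now exceeds $\eps/\ell_e$ in absolute value. The reported arcs are to be updated
before the next step.
\end{itemize}
\end{theorem}

This is the fully dynamic minimum-ratio cycle structure
of~\cite[Sect.~3]{CKLMP}, together with the link-cut trees which are used there,
following~\cite{CKLPPS}, to send, read and monitor the flow. A simpler
construction is given in~\cite{KMPS}. We describe the algorithm with exact
arithmetic. Since all lengths are polynomially bounded above and below, the
gradients, the lengths and the amounts of flow can be rounded to $O(\log m)$
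bits, which changes only the constants.

\section{Anchored Certificates}

Fix a scaling factor $\alpha>0$. A \emph{certificate} consists of
\begin{itemize}
\item a label $a_v$ for every variable $v$,
\item a real \emph{weight} $\ph_{c,v}$ for every incidence $(c,v)$,
\item a feasible tuple $t_c\in D^{S_c}$, called the \emph{anchor}, and a
\emph{tolerance} $\tau_c\ge1$ for every constraint $c$.
\end{itemize}
The \emph{imbalance} $u_v$ of a variable is the sum of its two weights. The
\emph{reduced cost} of $c$ is
\[
g_c(x)=\alpha\rr_c(x)-\sum_{v\in S_c}\ph_{c,v}\ip{a_v}{x_v}.
\]
Every assignment $x$ satisfies
\begin{equation}\label{eq:sum}
\alpha F(x)=\sum_cg_c(x)+\sum_vu_v\ip{a_v}{x_v}.
\end{equation}
The \emph{value} of the certificate is $\Val=\sum_cg_c(t_c)-\sum_v|u_v|$.

When the constraint is clear we omit the index $c$. We denote the support of $t$
by $T$ and put $s_v=\ip{a_v}{t_v}$. The incidence is \emph{aligned} if $s_v=1$
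and \emph{opposite} if $s_v=-1$.

Group the feasible tuples $x$ with $x<t$ or $x>t$ according to the vector
$(\ip{a_v}{x_v})_{v\in S_c}$, and choose a cheapest tuple in each group. The
chosen tuples are the \emph{neighbours} of $t$. There are at most $3^r$ of them,
they do not depend on the weights, and they can be found with $O(1)$ queries.
The same number of queries suffices to minimize $g$. The \emph{slacks} of $c$
are the following affine functions of its weights:
\begin{align*}
&H_x=g(x)-g(t)+\tau&&\text{for every neighbour $x$,}\\
&\ph_v+\tau&&\text{for every $v\in S_c$ which is not aligned.}
\end{align*}

\begin{definition}
A constraint is \emph{valid} if all its slacks are positive. It is
\emph{$\eta$-tight} if $g(x)\ge g(t)-\eta$ for all $x$, and $\ph_v\ge-\eta$ for
all $v$ which are not aligned.
\end{definition}

For $G\subseteq T$ we write $H_G=g(t-G)-g(t)+\tau$, which may be $\infty$. The
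function $G\mapsto H_G$ is submodular. In a valid constraint it is positive,
hence
\begin{equation}\label{eq:subadd}
H_{G\cap G'}\le H_G+H_{G'}\qquad\text{and}\qquad H_{G\cup G'}\le H_G+H_{G'}.
\end{equation}

Validity concerns only the tuples comparable with the anchor. The next lemma
shows that it controls all tuples.

\begin{lemma}\label{lem:global}
In a valid constraint every tuple $x$ satisfies
\begin{equation}\label{eq:global}
g(x)\ge g(t)-3\tau+2\sum_{v\in J(x)}\ph_v,
\end{equation}
where $J(x)$ is the set of those $v$ for which $a_v,t_v,x_v$ are three distinct
labels. In particular the constraint is $(2r+3)\tau$-tight.
\end{lemma}

\begin{proof}
Let $x$ be feasible and let $C=\{v\in T\mid x_v\notin\{0,t_v\}\}$. Let $x^+$
agree with $t$ on $T$ and with $x$ elsewhere. We apply $k$-submodularity to the
pair $x,t$ and then to the pair $x\sqcup t,t$, and get
\[
\rr(x)+2\rr(t)\ge\rr(x\sqcap t)+\rr(t-C)+\rr(x^+).
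\]
Now evaluate both sides with the function $z\mapsto\ip{a_v}{z_v}$ in place of
$\rr$. They are equal for $v\notin C$. For $v\in C$ the left side minus the
right side is $\ip{a_v}{x_v}+\ip{a_v}{t_v}$, which is $-2$ if $v\in J(x)$ and
$0$ otherwise. Therefore
\[
g(x)+2g(t)\ge g(x\sqcap t)+g(t-C)+g(x^+)+2\sum_{v\in J(x)}\ph_v.
\]
The three tuples on the right are comparable with $t$, so each has reduced cost
at least $g(t)-\tau$. This proves~\eqref{eq:global}. Every $v\in J(x)$ is
opposite, so $\ph_v>-\tau$, and the last statement follows.
\qed\end{proof}

All tolerances in the algorithm are $O(1)$. By~\eqref{eq:sum} and
Lemma~\ref{lem:global}, a certificate whose constraints are valid then satisfies
\begin{equation}\label{eq:weak}
\alpha\Opt\ge\Val-O(m).
\end{equation}

We need three local operations on certificates. The first moves an anchor at the
price of a larger tolerance. The second, called a \emph{reset}, restores the
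tolerance. The third changes the label of a variable.

\begin{lemma}\label{lem:move}
Consider a valid constraint, a number $\eta\ge1$ and a tuple $x$ with
$g(x)\le g(t)+\eta$. Suppose that $\ph_v\ge-\eta$ whenever $t_v=a_v\ne x_v$. If
we replace $t$ by $x$ and $\tau$ by $(2r+3)\tau+2\eta$, then all slacks are at
least $1$.
\end{lemma}

This is immediate from Lemma~\ref{lem:global}.

\begin{lemma}\label{lem:reset}
In an $\eta$-tight constraint, where $\eta\ge1$, one can change the weights by
$O(\eta)$ and choose a new anchor so that, with $\tau=1$, all slacks are at
least~$1$. The number $g(t)$ changes by $O(\eta)$.
\end{lemma}

\begin{proof}
Raise to $0$ the negative weights which are not aligned. Now
$g(x)\ge g(t)-(2r+1)\eta$ for all $x$. Next add $(2r+2)\eta$ to every aligned
weight. After this, every tuple which differs from $t$ in an aligned coordinate
has a larger reduced cost than $t$. Take any minimizer of $g$ as the new anchor.
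The aligned incidences stay aligned, so all negative weights are aligned, and
the slacks are as required. The function $g$ has changed by $O(\eta)$ at every
feasible tuple, and the old anchor was within $\eta$ of the old minimum.
\qed\end{proof}

\begin{lemma}\label{lem:turn}
Let $v$ occur in valid constraints $c,c'$ with tolerances at most $\eta$. Put
$\ph=\ph_{c,v}$ and $\ph'=\ph_{c',v}$, and assume that $\ph\ge\ph'$ and $u_v>0$.
Suppose that $(c,v)$ is opposite, with $t_{c,v}=b$, and that
\begin{enumerate}
\item $(c',v)$ is opposite and $\ph'\ge0$, or
\item $\ph'\le\eta$.
\end{enumerate}
Then one can replace $a_v$ by $b$ and change the two weights, without increasing
their absolute values, so that both constraints are $O(\eta)$-tight, the numbers
$g_c(t_c)$ and $g_{c'}(t_{c'})$ change by $O(\eta)$, and the new imbalance lies
in $[-u_v,0]$.
\end{lemma}

\begin{proof}
Write $a=a_v$. In $c$ we replace the term $\ph\ip a{x_v}$ by $-\ph\ip b{x_v}$.
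By~\eqref{eq:third} this lowers $g(x)$ by $2\ph$ if $v\in J(x)$, and leaves it
unchanged otherwise. So $g(t)$ is unchanged, and the loss is exactly the term
for $v$ in~\eqref{eq:global}. The incidence becomes aligned. Hence $c$ is
$O(\eta)$-tight.

In case~1 let $b'=t_{c',v}$. In the same way we replace $\ph'\ip a{x_v}$ by
$-\ph'\ip{b'}{x_v}$. If $b'\ne b$ we replace this further by $\ph'\ip b{x_v}$.
By~\eqref{eq:third} the second change does not lower any reduced cost and does
not affect the anchor, and the new weight is non-negative.

In case~2 we first lower $\ph'$ to $0$ if it is positive, which changes the
reduced costs by at most $\eta$. Then we replace $\ph'\ip a{x_v}$ by
$-\ph'\ip b{x_v}$. The new weight is non-negative, and by~\eqref{eq:third} no
reduced cost decreases. The reduced cost of the anchor can increase only if
$(c',v)$ was opposite, and then it increases by at most $2|\ph'|\le2\eta$.

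In both cases the new weight of $(c',v)$ lies between $-\ph'$ and $|\ph'|$,
where $\ph'$ is the original weight. As $|\ph'|\le\ph$, the new imbalance lies
in $[-u_v,0]$.
\qed\end{proof}

Lemma~\ref{lem:turn} requires the incidence with the larger weight to be
opposite. If it is aligned, then the anchor has to move first. By
Lemma~\ref{lem:move} this may be prevented by other aligned incidences with very
negative weights, and the labels of those variables then have to change earlier.
These are the dependencies mentioned in the introduction.

\section{Improving a Certificate}

The algorithm works in phases. During a phase the factor $\alpha\le m^{O(1)}$
and a number $U$ with $m^3\le U\le m^{O(1)}$ are fixed. We use the constants
\[
q=10^{-3},\quad C_0=200\cdot3^r,\quad P=12r(2^r+1),\quad
B=\max(2rC_0,\,2^rP/q).
\]
With $\kappa$ from Theorem~\ref{thm:ds} we put $R=\kappa^{-1}\log^2m$ and
$K=R^2$, and we let $\eps$ be a sufficiently small constant multiple of
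$\kappa$. The numbers $R$, $K$ and $1/\eps$ are $m^{o(1)}$.

Besides the certificate, the algorithm stores a \emph{status}
$\sigma_v\in\{1,0,-1\}$ for every variable. To \emph{set the status} means to
put $\sigma_v=1$ if $u_v\le-K/4$, $\sigma_v=-1$ if $u_v\ge K/4$, and
$\sigma_v=0$ otherwise. Some incidences are \emph{marked}. A marked incidence
always satisfies $s_v=\sigma_v\ne0$. For a constraint we denote by $N$ the set
of unmarked elements of $T$. From now on a reset of a constraint also removes
all its marks.

\subsection{The potential}

Let $\Omega$ and $p$ be the continuously differentiable functions
\[
\Omega(u)=\begin{cases}u^2/(2K)&\text{if }|u|\le K,\\|u|-K/2&\text{otherwise,}\end{cases}
\qquad
p(\ph)=\begin{cases}0&\text{if }\ph\ge0,\\\ph^2/2&\text{if }-1\le\ph\le0,\\
-\ph-1/2&\text{if }\ph\le-1.\end{cases}
\]
For a non-empty set $G\subseteq N$ with $t-G$ feasible put
\[
L_G=H_G+\sum_{v\in G\text{ aligned}}p(\ph_v).
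\]
This number measures the loss caused by replacing the anchor $t$ with $t-G$. The
\emph{potential} is $\Phi=\sum_v\Omega(u_v)+\sum_c\Phi_c$, where
\[
\Phi_c=-g(t)+\sum_A\Bigl(\frac1A-\ln A\Bigr)+P\sum_G\ln(B+L_G)
+\sum_{v\in S_c}\frac{\ph_v^2}{U^2}.
\]
Here $A$ ranges over the slacks of $c$, and $G$ over the sets for which $L_G$ is
defined. We call the terms $P\ln(B+L_G)$ the \emph{penalties}. Let $Q$ be the
sum of all terms $1/A$ and $\ph_v^2/U^2$, over all constraints. As long as the
weights are polynomially bounded,
\begin{equation}\label{eq:phi}
\Phi=-\Val+Q+O(Km),
\end{equation}
provided that the slacks are at least $m^{-O(1)}$. Both conditions hold if
$Q\le m^2$.

Put $\mu(A)=1/A+1/A^2$. We measure a change $d$ of the weights of a valid
constraint by the norm
\[
\|d\|=\sum_A\mu(A)\,|\nabla A\cdot d|+\sum_{v\text{ not aligned}}|d_v|
+\sum_{v\in N\text{ aligned}}\frac{|d_v|}{1+|\ph_v|}
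+\sum_{v\in S_c}\frac{|d_v|}U .
\]

\begin{lemma}\label{lem:smooth}
Suppose that the weights of a valid constraint change from $\ph$ to
$\ph+\delta$, where $\|\delta\|\le0.01$. Then every slack changes by at most one
per cent. Every weight which is not both aligned and marked changes by at most
$0.01(1+|\ph_v|)$. Moreover, for every $d$,
\[
\bigl|(\nabla\Phi_c(\ph+\delta)-\nabla\Phi_c(\ph))\cdot d\bigr|
=O(\|\delta\|\,\|d\|).
\]
\end{lemma}

\begin{proof}
The first two statements follow from the definition of the norm. They imply that
along the segment from $\ph$ to $\ph+\delta$ the norm changes by a factor of at
most $2$. So it suffices to bound the second derivative of each term of $\Phi_c$
in the directions $\delta,d$ by $O(\|\delta\|\|d\|)$.

This is clear for the linear and the quadratic terms. The second derivative of
$1/A-\ln A$ is at most $\mu(A)^2$. For a penalty, note that $p'(\ph_v)\ne0$ only
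if $\ph_v<0$, and then $B+L_G\ge1+|\ph_v|$. Since also $B+L_G\ge H_G$, we have
$|\nabla L_G\cdot d|\le(B+L_G)\|d\|$. The remaining part of the second
derivative is bounded by a sum of the terms $Pp''(\ph_v)|\delta_vd_v|$ over
aligned $v\in N$. Here $p''\le1$, and $p''$ vanishes outside $[-1,0]$.
\qed\end{proof}

\subsection{Steps and events}

We apply Theorem~\ref{thm:ds} to a graph with the vertex set $V\cup\{o\}$. Let
$e_v$ denote the unit vector. For every constraint $c$ and all distinct
$v,w\in S_c$ there is an arc $o\to v$ with the \emph{direction} $e_v$, and an
arc $w\to v$ with the direction $e_v-e_w$. An arc of $c$ with the direction $d$
has the gradient $\nabla\Phi_c\cdot d$ and the length $\|d\|$. Sending a unit of
flow through it adds $d$ to the weights of $c$. For every variable there is
also an arc $v\to o$ with the gradient $\Omega'(u_v)$ and the length $1$. By
flow conservation, the flow which a circulation sends through this arc is the
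change of $u_v$.

The weights change implicitly, so the algorithm works with \emph{readings}. To
read a constraint or a variable means to compute its current weights or
imbalance, to record them, and to update its arcs accordingly. We read a
constraint or a variable whenever one of its arcs is reported. Thus the true
weights of a constraint are within $O(\eps)$ of the reading, in the norm taken
at the reading, and every imbalance is within $O(\eps)$ of its reading.

The labels, anchors, statuses and marks are changed by the following
\emph{events}. Their conditions are tested on the readings, and their actions
are applied to the true values. An incidence $(c,v)$ is \emph{demanding} if
$\sigma_v=1$, or if $\sigma_v=-1$ and the reading of $\ph_{c,v}$ is at
least~$2R$.

\begin{enumerate}
\item \emph{Refresh $v$.} Condition: $\sigma_v=1$ and $u_v>-0.22K$, or
$\sigma_v=-1$ and $u_v<0.22K$, or $\sigma_v=0$ and $|u_v|>0.28K$. Action: set
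the status of $v$ and reset both its constraints.
\item \emph{Release $c$.} Condition: a marked opposite incidence of $c$ has
weight at most $R$. Action: reset $c$.
\item \emph{Turn $v$.} Condition: $\sigma_v=-1$, and each of the two incidences
of $v$ is marked or has weight less than $2R$. Action: apply
Lemma~\ref{lem:turn} with $\eta=3R$, reset both constraints and set the status
of $v$.
\item \emph{Mark $(c,v)$.} Condition: the incidence is demanding and unmarked,
and $\ip{a_v}{x_v}=\sigma_v$, where $x=t$ or $x>t$ is a neighbour with
$H_x\le B$. Action: move the anchor to $x$ and mark $(c,v)$.
\item \emph{Retract $c$.} Condition: $L_G\le B$ for some non-empty
$G\subseteq N$. Action: move the anchor to $t-G$.
\end{enumerate}

After an event we read the affected constraints and all their variables. A new
reading affects $O(1)$ conditions, so the events which are due can be kept in
lists.

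At the beginning of a \emph{phase} all constraints are reset, all statuses are
set, and everything is read. Then, as long as some event is due, we execute one
with the smallest number in the list above. If no event is due, we ask the data
structure for a step. The phase ends when the data structure gives its
certificate instead.

The operations are well defined. A step preserves validity by
Lemma~\ref{lem:smooth}. In events 4 and 5 we use Lemma~\ref{lem:move} with
$\eta=2B$. Between two resets of a constraint at most $r$ marks are made, and
each retraction shrinks $T$. So there are $O(1)$ such events between two resets,
and \emph{all tolerances are $O(1)$}. By Lemma~\ref{lem:global} the resets in
events 1 and 2 can use $\eta=O(1)$.

When a turn is executed, no refresh or release is due. Hence $u_v>0.21K$, a
marked incidence of $v$ is opposite and has positive weight, and an unmarked one
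has weight at most $3R$. The incidence with the larger weight is therefore
marked, and Lemma~\ref{lem:turn} applies. The two resets which follow use
$\eta=O(R)$.

\begin{proposition}\label{prop:time}
Suppose that $\alpha\Opt-\Val+Q\le Z$ at the beginning of a phase, where
$Z\le m^{1+o(1)}$. Then the phase ends within $m^{1+o(1)}$ time and queries, and
$Q\le Z+O(Km)$ throughout.
\end{proposition}

\begin{proof}
We use induction on the number of operations. We may assume that $Q\le m^2$
before each of them. Then the weights, the slacks and the inverses of the slacks
are polynomially bounded both before and after the operation. In particular the
bounds required by Theorem~\ref{thm:ds} hold.

During a step every constraint and every imbalance stays within $O(\eps)$ of its
reading. By Lemma~\ref{lem:smooth}, and since $\Omega'$ is $1$-Lipschitz, the
potential changes by
\[
\gamma\cdot\Delta+O(\eps)\,\ell(\Delta)\le-\kappa\eps+O(\eps^2)\le-\kappa\eps/2.
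\]

After an event all slacks of the affected constraints are at least $1$. So the
terms given by the slacks and the penalties increase by $O(\log m)$. By
Lemmas~\ref{lem:global}--\ref{lem:turn} the other terms increase by $O(R)$ in a
turn and by $O(1)$ in any other event. Thus a turn increases $\Phi$ by $O(R)$,
and any other event by $O(\log m)$.

Suppose that so far there have been $n$ steps, $n_1$ refreshes, $n_2$ releases
and $n_3$ turns. The number of the remaining events is $O(m+n_1+n_2+n_3)$.

Before a release, the weight of a marked opposite incidence has dropped by at
least $R/2$ since it was marked. This drop is caused by steps alone, and each
arc which changes this weight has length at least $1$. Hence $n_2=O(\eps n/R)$.

Consider the total variation of all imbalances, not counting the jumps made by
Lemma~\ref{lem:turn}. It is at most $\eps n+O(n_1+n_2+Rn_3)$. A refresh of $v$
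requires a variation of at least $0.02K$ since the status of $v$ was last set.
The jump in a turn leaves $u_v\le0$, so the next turn of $v$ requires a
variation of at least $0.2K$. Therefore
\[
n_1+n_3\le|V|+O\Bigl(\frac{\eps n+n_1+n_2+Rn_3}K\Bigr),
\]
and since $K=R^2$ we get $n_1+n_3=O(m+\eps n/K)$.

It follows that all the events together have increased the potential by
\[
O\Bigl(Rm+\eps n\,\frac{\log m}R+\eps n\,\frac RK\Bigr)\le O(Rm)+\kappa\eps n/4.
\]
So $\Phi$ has decreased by at least $\kappa\eps n/4-O(Rm)$. By~\eqref{eq:phi}
and~\eqref{eq:weak},
\[
Q+\kappa\eps n/4\le Z+O(Km).
\]
This completes the induction and shows that the number of steps and events is
$m^{1+o(1)}$. Each of them takes amortized time $m^{o(1)}$.
\qed\end{proof}

\section{Rounding}

In this section we show that the certificate obtained at the end of a phase is
nearly optimal.

At that moment the data structure has certified that
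$\gamma\cdot\Delta\ge-\frac q2\ell(\Delta)$ for all circulations. Give every arc
$e$ the cost $\gamma_e+q\ell_e$ and its reverse the cost $-\gamma_e+q\ell_e$.
There is no negative cycle. Shortest path distances therefore give numbers
$y_v$, with $y_o=0$, such that
\begin{equation}\label{eq:stat}
|y_v+\Omega'(u_v)|\le q\qquad\text{and}\qquad
|y\cdot d-\nabla\Phi_c\cdot d|\le q\|d\|
\end{equation}
for every variable $v$, every constraint $c$ and every direction $d$ of an arc
of $c$. The vector $y$ can be computed in time $m^{1+o(1)}$ by the deterministic
minimum-cost flow algorithm~\cite{BCK}. For a number $\theta$ define the
assignment $x^\theta$ by $x^\theta_v=a_v$ if $y_v>\theta$, and $x^\theta_v=0$
otherwise.

\begin{proposition}\label{prop:round}
At the end of a phase as in Proposition~\ref{prop:time} there is
$\theta\in[0.6,0.8]$ such that $\alpha F(x^\theta)\le\Val+O(Km)$.
\end{proposition}

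In~\eqref{eq:stat} and in the lemmas below the weights, slacks and imbalances
are those of the readings, unless we say otherwise. No event is due. In
particular, by~\eqref{eq:stat}, we have $|y_v|\le1+q$ and
\begin{equation}\label{eq:status}
\sigma_v\ne0\ \Rightarrow\ \sigma_vy_v\ge0.21,\qquad
|y_v|\ge0.3\ \Rightarrow\ \sigma_v=\operatorname{sgn}y_v.
\end{equation}
Since $Q\le m^2$ throughout the phase and $U\ge m^3$, the numbers $1/U$ and
$|\ph_v|/U^2$ are $O(m^{-2})$.

\subsection{A single constraint}

Fix a constraint. We shall use the following consequence of the choice of $C_0$:
if at most $3^r$ positive numbers $H$ satisfy $\sum\mu(H)\ge0.01$, then one of
them is at most $C_0$. For $v\in T$ and $w\in(T\setminus\{v\})\cup\{o\}$ put
\[
M_v=\sum_{v\in G\subseteq T}\mu(H_G),\qquad M_o=0,\qquad
\cp(v,w)=\min_{v\in G\subseteq T\setminus\{w\}}H_G,
\]
where $\mu(\infty)=0$. Then
\begin{equation}\label{eq:cap}
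M_v\ge M_w+0.01\ \Rightarrow\ \cp(v,w)\le C_0.
\end{equation}
Let $Y\subseteq T\setminus\{v\}$. Intersecting the sets which attain the minima
and using~\eqref{eq:subadd}, we obtain a set $G$ such that
\begin{equation}\label{eq:sep}
v\in G\subseteq T\setminus Y\qquad\text{and}\qquad
H_G\le\sum_{w\in Y\cup\{o\}}\cp(v,w).
\end{equation}

\begin{lemma}\label{lem:mass}
Every $v\in T$ satisfies $M_v\ge0.99-s_vy_v$. If $v$ is aligned or marked, then
also $M_v\le1.01-s_vy_v$.
\end{lemma}

\begin{proof}
Let $\nu=\mu(\ph_v+\tau)$ if $v$ is opposite, and $\nu=0$ if it is aligned. The
penalties contribute at most $2^rP/B\le q$ to the absolute value of
$\nabla\Phi_c\cdot e_v$. Hence $s_v\nabla\Phi_c\cdot e_v$ differs from
$1-M_v+\nu$ by at most $q+o(1)$. Moreover $\|e_v\|\le M_v+\nu+1+o(1)$.
By~\eqref{eq:stat},
\[
|s_vy_v-1+M_v-\nu|\le q(M_v+\nu)+3q.
\]
As $\nu\ge0$ and $|y_v|\le1+q$, this gives the lower bound. A marked opposite
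incidence has $\ph_v>R$, because no release is due. So $\nu\le q$ if $v$ is
aligned or marked, and the upper bound follows.
\qed\end{proof}

By~\eqref{eq:status}, a marked $w$ has $s_wy_w\ge0.21$, and hence $M_w\le0.8$.

\begin{lemma}\label{lem:demand}
A demanding incidence is marked or satisfies $s_v=-\sigma_v$.
\end{lemma}

\begin{proof}
Suppose that it is unmarked. If $s_v=\sigma_v$, then event~4 is due with $x=t$.
Let $s_v=0$. Denote by $M^+$ and $M^-$ the sums of $\mu(H_x)$ over the
neighbours $x$ with $\ip{a_v}{x_v}=1$ and $\ip{a_v}{x_v}=-1$, respectively, and
let $\nu=\mu(\ph_v+\tau)$. By~\eqref{eq:stat},
\[
|y_v-M^++M^-+\nu|\le q(M^++M^-+\nu)+2q.
\]
If $\sigma_v=1$, then $y_v\ge0.21$ and so $M^+\ge0.2$. If $\sigma_v=-1$, then
$y_v\le-0.21$ and $\ph_v\ge2R$, so $\nu\le q$ and $M^-\ge0.2$. In both cases
some neighbour $x>t$ has $\ip{a_v}{x_v}=\sigma_v$ and $H_x\le C_0$. Again
event~4 is due.
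\qed\end{proof}

\subsection{Cyclic dependencies}

We call an incidence \emph{loaded} if it is aligned and its weight is at most
$-100$. Loaded incidences are the ones which may prevent an anchor from moving.
The next lemma is the reason for the penalties.

\begin{lemma}\label{lem:loaded}
Every loaded incidence $(c,v)$ satisfies $y_v\ge-0.31$.
\end{lemma}

\begin{proof}
Choose a loaded incidence $(c,v)$ which minimizes $y_v+1/|\ph_{c,v}|$. Suppose,
for a contradiction, that this number is less than $-0.3$. Then $\sigma_v=-1$,
so no aligned incidence of $v$ is marked. Let $c'$ be the other constraint of
$v$. The two true weights of $v$ add up to more than $0.21K$. By
Lemma~\ref{lem:smooth} the readings satisfy
\begin{equation}\label{eq:partner}
\ph_{c',v}\ge|\ph_{c,v}|/2+K/10.
\end{equation}
So $(c',v)$ is demanding. It is not marked, since otherwise a turn would be due.
By Lemma~\ref{lem:demand} it is aligned.

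In the rest of the proof we work in the constraint $c'$. By
Lemma~\ref{lem:mass} we have $M_v\ge1.29$. So by~\eqref{eq:cap},
$\cp(v,w)\le C_0$ for $w=o$ and for every marked $w$. Let $\rho$ be the maximum
of $C_0$ and of the numbers
\[
\min\bigl(\cp(v,w),\,p(\ph_w)\bigr)\qquad\text{for aligned }w\in N\setminus\{v\}.
\]
Apply~\eqref{eq:sep} to the set $Y$ of all $w\in T\setminus\{v\}$ with
$\cp(v,w)\le\rho$. We obtain a set $G_0$ with $v\in G_0\subseteq N$ and
$H_{G_0}\le r\rho$. Every aligned $w\in G_0$ satisfies $p(\ph_w)\le\rho$. Since
no retraction is due,
\[
B<L_{G_0}\le2r\rho.
\]
Therefore $\rho>C_0$, and there is an aligned $w\in N\setminus\{v\}$ with
$\cp(v,w)\ge\rho$ and $\ph_w\le-\rho$. In particular $(c',w)$ is loaded.

For $d=e_w-e_v$ inequality~\eqref{eq:stat} gives
$y_w-y_v\le\nabla\Phi_{c'}\cdot d+q\|d\|$. We estimate the right side term by
term.
\begin{itemize}
\item The term $-g(t)$ contributes $s_w-s_v=0$.
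\item The only slacks which vary along $d$ are those $H_G$ for which $G$
contains exactly one of $v,w$. If $w\in G$, the contribution is
$(q-1)\mu(H_G)\le0$. If $v\in G$, then $H_G\ge\rho$, and the contribution is
$(1+q)\mu(H_G)\le3/\rho$. The total is at most $3\cdot2^r/\rho$.
\item We have $p'(\ph_w)=-1$ and $p'(\ph_v)=0$. Hence $\nabla L_G\cdot d$ is
$-1$ if $v\in G$, and $0$ otherwise. So no penalty contributes a positive
amount, and the penalty of $G_0$ contributes
\[
-\frac P{B+L_{G_0}}\le-\frac P{4r\rho}=-\frac{3\cdot2^r+3}\rho.
\]
\item The third sum in the norm contributes at most $q/\ph_v+q/|\ph_w|$.
\item The quadratic terms and the last sum in the norm contribute at most
$2q/U-2|\ph_w|/U^2$. This is at most $q/|\ph_w|$, because
$2/U\le1/|\ph_w|+|\ph_w|/U^2$.
\end{itemize}
Since $\rho\le|\ph_w|$, the sum of these bounds is at most
$q/\ph_v-2/|\ph_w|$. Using~\eqref{eq:partner} we obtain
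\[
y_w+\frac1{|\ph_{c',w}|}<y_v+\frac q{\ph_{c',v}}<y_v+\frac1{|\ph_{c,v}|},
\]
which contradicts the choice of $(c,v)$.
\qed\end{proof}

\begin{lemma}\label{lem:aligned}
Every variable satisfies $y_v>-0.4$. If $y_v\ge0.4$, then both incidences of $v$
are aligned and marked.
\end{lemma}

\begin{proof}
We first show that no incidence satisfies $s_vy_v\le-0.4$. Otherwise
$M_v\ge1.39$. Let $Y$ be the set of marked or loaded elements of $T$. By
Lemmas~\ref{lem:mass} and~\ref{lem:loaded}, every $w\in Y$ has $M_w\le1.32$. So
$v\notin Y$, and by~\eqref{eq:cap} and~\eqref{eq:sep} there is a set $G$ with
$v\in G\subseteq T\setminus Y$ and $H_G\le rC_0$. Then $G\subseteq N$ and
$L_G\le rC_0+100r\le B$, so a retraction is due.

Now let $|y_v|\ge0.4$. By~\eqref{eq:status} and the previous paragraph, neither
incidence of $v$ satisfies $s_v=-\sigma_v$. By Lemma~\ref{lem:demand} every
demanding incidence of $v$ is marked. If $y_v\le-0.4$, this means that a turn is
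due, which is impossible. If $y_v\ge0.4$, then both incidences are demanding, so
they are marked and aligned.
\qed\end{proof}

\subsection{Level sets}

\begin{proof}
(of Proposition~\ref{prop:round})
Choose $\theta$ uniformly from $[0.6,0.8]$. Fix a constraint and let
$X=\{w\in S_c\mid y_w>\theta\}$. By Lemma~\ref{lem:aligned} all elements of $X$
are aligned and marked. So $x^\theta$ restricted to $S_c$ is
$t-(T\setminus X)$. We apply~\eqref{eq:sep} with $Y=X$ to every
$v\in T\setminus X$ and take the union of the resulting sets.
By~\eqref{eq:subadd} and Lemma~\ref{lem:smooth} the true reduced costs satisfy
\begin{equation}\label{eq:level}
g(x^\theta)-g(t)\le2\sum_{v\in T\setminus X}\ \sum_{w\in X\cup\{o\}}\cp(v,w).
\end{equation}

Every $v\in T\setminus X$ has $|y_v|\le0.8$. So $M_v\ge0.19$ and
$\cp(v,o)\le C_0$. If $v$ is not both aligned and marked, then $|y_v|<0.4$ and
$M_v\ge0.59$. Every $w\in X$ has $M_w\le0.41$, so in this case
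$\cp(v,w)\le C_0$ as well.

It remains to consider pairs $v,w$ which are both aligned and marked, with
$y_v<y_w$. Their weights occur in no penalty and in neither of the two middle
sums of the norm. So~\eqref{eq:stat} for $d=e_w-e_v$ gives
\[
y_w-y_v\le2\sum_{v\in G\subseteq T\setminus\{w\}}\mu(H_G)+\zeta,
\]
where $\zeta=O(m^{-2})$ does not depend on the pair. The pair occurs
in~\eqref{eq:level} only if $y_v\le\theta<y_w$, which has probability at most
$5(y_w-y_v)$. If $y_w-y_v\ge2\zeta$, then $\cp(v,w)=O(1/(y_w-y_v))$, and the
expected contribution of the pair is $O(1)$. The probability that a pair with
$y_w-y_v<2\zeta$ occurs in any constraint is $O(m\zeta)=o(1)$. By Markov's
inequality there is $\theta$ such that
\[
\sum_cg_c(x^\theta)\le\sum_cg_c(t_c)+O(m).
\]

Finally consider the imbalances. If the reading of $u_v$ is at most $-K$, then
$y_v\ge1-q$ and $x^\theta_v=a_v$. Otherwise the reading lies between $-K$ and
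$K$, since $y_v>-0.4$. In both cases the true imbalance satisfies
$u_v\ip{a_v}{x^\theta_v}\le-|u_v|+O(K)$. The proposition follows
from~\eqref{eq:sum}.
\qed\end{proof}

\begin{proof}
(of Theorem~\ref{thm:main})
Let $W\le m^{O(1)}$ be a power of two which bounds the absolute values of the
finite costs. We start with $\alpha=1/W$, $U=m^3$, zero weights, arbitrary
labels $a_v$, and minimizers of the cost functions as the anchors. At the
beginning of the first phase $\alpha\Opt-\Val+Q=O(m)$.

After each phase we double $\alpha$, $U$ and all the weights. This doubles the
reduced costs and $\Val$, and does not change the terms $\ph_v^2/U^2$. By
Lemma~\ref{lem:global} all constraints are $O(1)$-tight, so the resets which
begin the next phase change $\Val$ by $O(m)$ and increase $Q$ by $O(m)$. By
Proposition~\ref{prop:round} we then have $\alpha\Opt-\Val=O(Km)$. By
Proposition~\ref{prop:time} and induction, the $i$-th phase begins with
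$\alpha\Opt-\Val+Q=O(iKm)$. So each of the first $O(\log m)$ phases takes
$m^{1+o(1)}$ time and queries.

By Proposition~\ref{prop:round} and~\eqref{eq:weak}, at the end of every phase
some $x^\theta$ satisfies
\[
F(x^\theta)\le\Opt+O(Km/\alpha).
\]
After $O(\log m)$ phases the error is less than $1$. As the costs are integers,
this assignment is optimal. To find it we compute $y$, sort the variables by
$y_v$, and evaluate all the assignments $x^\theta$, changing one variable at a
time.
\qed\end{proof}

\section{Almost-Linear Dichotomy}

We say that a language $\G$ is \emph{solvable in almost-linear time} if
$\VCSP(\G')$ is solvable in time $m^{1+o(1)}$ for every finite
$\G'\subseteq\G$. As usual, $\G$ is \emph{NP-hard} if $\VCSP(\G')$ is NP-hard
for some finite $\G'\subseteq\G$.

\subsection{Tree-submodular languages}

Let the domain be the vertex set of a finite rooted tree. For two vertices at
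distance $d$ consider the vertices at distances $\lfloor d/2\rfloor$ and
$\lceil d/2\rceil$ from one end of the path between them. Define $\sqcap$ to be
the one closer to the root and $\sqcup$ to be the other. A cost function is
\emph{strongly tree-submodular}~\cite{Kol} if it satisfies
$\rr(x)+\rr(y)\ge\rr(x\sqcap y)+\rr(x\sqcup y)$. For a star rooted at its centre
this is $k$-submodularity. These languages were shown to be tractable by linear
programming~\cite{KTZ}. We combine Theorem~\ref{thm:main} with the steepest
descent method of~\cite{Kol,Hir}.

\begin{corollary}
Every finite-valued strongly tree-submodular language is solvable in
almost-linear time.
\end{corollary}

\begin{proof}
For a finite language we may assume that the costs are bounded integers. Given
an assignment $x$, we minimize $F$ twice. First every variable is restricted to
$x_v$ and its parent, and then to $x_v$ and its children. In both cases the
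allowed values form a star, so Theorem~\ref{thm:main} applies, with the missing
labels forbidden. We replace $x$ by the better of the two results.

Let $z$ be any assignment, and let $d$ be the largest distance between $x_v$ and
$z_v$. Both $x\sqcap z$ and $x\sqcup z$ are within distance $\lceil d/2\rceil$
of $x$, and one of them costs at most $(F(x)+F(z))/2$. Starting from an optimal
$z$ and repeating this a constant number of times, we reach $d\le1$. At that
point $x\sqcap z$ is allowed in the first minimization and $x\sqcup z$ in the
second. So every round decreases $F(x)-\Opt$ by a constant factor, and
$O(\log m)$ rounds suffice.
\qed\end{proof}

\subsection{Extensions of the half-integral constraints}

Let $\G_0$ consist of all unary $k$-submodular cost functions and all binary
$k$-submodular relations. It contains the constraints of Example~\ref{ex:vc} and
the graphs of all permutations of $D$ which fix $0$.

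\begin{theorem}
Let $\G\supseteq\G_0$ be a language on $\{0,1,\dots,k\}$. If all cost functions
in $\G$ are $k$-submodular, then $\G$ is solvable in almost-linear time.
Otherwise it is NP-hard.
\end{theorem}

\begin{proof}
The first statement follows from Theorem~\ref{thm:main}. Assume that $\G$ is not
NP-hard. Let $\wRelClo(\G)$ be its closure under sums, minimization over
variables, non-negative scaling and addition of constants. This language is not
NP-hard either~\cite{CCCJZ}. We say that tuples $x,y$ \emph{conflict} at $i$ if
$x_i$ and $y_i$ are distinct labels.

(a) \emph{Every $\rr\in\G$ satisfies the $k$-submodular inequality for tuples
without conflicts.} Using the permutations we may assume that both tuples are
over $\{0,1\}$. The restriction of $\wRelClo(\G)$ to $\{0,1\}$ is not NP-hard,
and it contains all unary cost functions and the relation $\le$. By the Boolean
classification of Cohen et al.~\cite{CCJK}, such a language is submodular.

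(b) \emph{Every unary $h\in\wRelClo(\G)$ satisfies $h(a)+h(b)\ge2h(0)$ for
distinct labels $a,b$.} Suppose not. We restrict $h$ to $\{0,a,b\}$ and add a
constant and a multiple of $\ip a\cdot$, so that $h(a)=h(b)=0<h(0)$. Adding a
large multiple of $h$ at every variable in Example~\ref{ex:vc}, we express
\textsc{Vertex Cover}.

Now take $\rr\in\G$ and feasible tuples $x,y$ with a non-empty set $C$ of
conflicts, and put $j=x\sqcup y$. For $w\in\{0,1,2\}$ and $z\le j$ let
$\rr'(w,z)$ be the cost of the tuple which agrees with $z$ outside $C$, and on
$C$ agrees with $0$, $x$ or $y$ for $w=0,1,2$, respectively. Using the relations
$\{(0,0),(1,x_i),(2,y_i)\}$ for $i\in C$, we see that $\rr'\in\wRelClo(\G)$.

By (b) applied to $\min_z\rr'(w,z)$, some tuple $z\le j$ is feasible for $\rr$.
For $i$ in the support of $j$ and a large number $M$ consider
\[
h(w)=\min_z\bigl(\rr'(w,z)-M\ip{j_i}{z_i}\bigr).
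\]
We have $h(1)+h(2)\le\rr(x)+\rr(y)-M$. So by (b) some feasible $z\le j$ has
$z_i=j_i$. By (a) the join of all these tuples, which is $j$, is feasible.
Finally,
\begin{align*}
\rr(x)+\rr(j)&\ge\rr(x\sqcap j)+\rr(x\sqcup j),\\
\rr(y)+\rr(j)&\ge\rr(y\sqcap j)+\rr(y\sqcup j),\\
\rr(x\sqcap j)+\rr(y\sqcap j)&\ge\rr(x\sqcap y)+\rr(j),\\
\rr(x\sqcup j)+\rr(y\sqcup j)&\ge2\rr(j).
\end{align*}
The first three inequalities hold by (a), and the last by (b) applied to
$\rr'(w,j)$. Their sum gives $\rr(x)+\rr(y)\ge\rr(x\sqcap y)+\rr(j)$. Hence
$\rr$ is $k$-submodular.
\qed\end{proof}

\subsection{Finite-valued languages}

We expect that linear programming can be avoided for every finite-valued
language.

\begin{con}
Every finite-valued constraint language on a finite domain is solvable in
almost-linear time or NP-hard.
\end{con}

Our proof does not give this. It rounds at a level $\theta$ far from $0$, so the
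label of a variable need not be correct while $y_v$ is close to $0$. This is
what allows us to change labels rarely. For submodular functions on the
five-element diamond lattice a variable has two potentials, and the choice of an
atom matters whenever $\theta$ lies between them, however close they are. That
language is a natural next case of the conjecture.

\end{document}
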